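# A short proof that Weighted Quartet Consensus is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafond and Scornavacca proved that it is NP-hard to find a binary tree sharing the most quartets with given binary trees on a common leaf set. The main step of their proof determines the shape of every optimal tree. We give a one-page proof that needs no information about optimal trees. It consists of one two-sided inequality and a reduction from Feedback Arc Set. Combined with recent results on rank aggregation, the same inequality shows that the problem is NP-hard for every fixed number $k\ge 3$ of input trees.

## 1. The theorem and previous work

A *binary tree on $X$* is an unrooted tree with leaf set $X$ whose other vertices have degree 3. It *displays the quartet* $ab|cd$ if its $a$–$b$ path and its $c$–$d$ path are vertex-disjoint. On each 4-subset of $X$ it displays exactly one of the three possible quartets. Let $Q(T)$ be the set of quartets displayed by $T$.

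> **Weighted Quartet Consensus (WQC).** Given binary trees $T_1,\dots,T_k$ on $X$ and an integer $q$, is there a binary tree $M$ on $X$ with $\sum_i |Q(M)\cap Q(T_i)|\ge q$?

**Theorem 1.** *WQC is NP-hard, even when the input trees are pairwise distinct caterpillars.*

The output tree is not required to be a caterpillar. Hardness for non-binary or repeated input trees follows at once.

**Previous work.** Steel [10] proved NP-hardness when the input trees may have different leaf sets. Bansal, Dong and Fernández-Baca [1] conjectured it for a common leaf set, and pointed out an analogy with rank aggregation. Lafond and Scornavacca [6] proved that WQC is NP-hard. Theirs is the only earlier proof I know, and I refer to its arXiv version.

They reduce from Cyclic Ordering, encoding each linear order as a row of leaves between two large subtrees $W$ and $Z$. Their key lemma says that every optimal tree contains $W$ and $Z$ intact. Its proof locates a misplaced subtree, bounds the quartets lost using an auxiliary inequality, and rebuilds the tree twice, around a best leaf of $W$ and then of $Z$. They finish by counting four classes of quartets separately.

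**What is new.** We keep their encoding of orders as trees, but the key lemma, the rebuilding and the four-class count are no longer needed. In an *arbitrary* tree, every pair of leaves $w\in W$, $z\in Z$ defines its own linear order, and so pays at least the cost of a best order. Different pairs pay with different quartets. It therefore does not matter whether their orders agree, or whether $W$ and $Z$ stay together.

This gives Lemma 2, from which Theorem 1 follows. The only external result used is the NP-hardness of Feedback Arc Set [5]. Section 4, which is not needed for Theorem 1, derives stronger statements from the same argument.

## 2. Orders and trees

For binary trees $M,T$ on $X$, let $d(M,T)$ be the number of 4-sets on which they display different quartets. This is a Hamming distance, so it satisfies the triangle inequality. Since
$$|Q(M)\cap Q(T)|=\binom{|X|}{4}-d(M,T),$$
WQC amounts to minimizing $\sum_i d(M,T_i)$.

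For linear orders $\sigma,\pi$ of an $n$-element set $S$, let $\tau(\sigma,\pi)$ be the number of pairs that they order differently. Bubble sort turns $\sigma$ into $\pi$ by $\tau(\sigma,\pi)$ swaps of adjacent elements.

The *caterpillar* of a sequence $s_1\cdots s_\ell$ is a path from the leaf $s_1$ to the leaf $s_\ell$, with the leaves $s_2,\dots,s_{\ell-1}$ attached in order, one to each inner vertex. Its quartet on any four leaves separates the first two from the last two.

Fix $N\ge1$ and take new leaves $W=\{w_1,\dots,w_N\}$ and $Z=\{z_1,\dots,z_N\}$. Put $X=W\cup S\cup Z$. For an order $\pi$ of $S$, let $T(\pi)$ be the caterpillar of the sequence
$$w_1\cdots w_N\ \ \pi\ \ z_1\cdots z_N .$$
Given orders $\pi_1,\dots,\pi_k$ of $S$, define
$$\kappa=\min_\sigma\sum_i\tau(\sigma,\pi_i),\qquad \Delta=\min_M\sum_i d\bigl(M,T(\pi_i)\bigr),$$
where $\sigma$ ranges over all orders of $S$ and $M$ over all binary trees on $X$.

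**Lemma 2.** $\ N^2\kappa\le\Delta\le(N+n)^2\kappa$.

*Proof. Upper bound.* Swapping two adjacent elements of an order changes the caterpillar's quartet on a 4-set only if they are the middle two elements of that set. There are at most $N+n$ choices for the first element and at most $N+n$ for the last. By bubble sort and the triangle inequality,
$$d\bigl(T(\sigma),T(\pi_i)\bigr)\le (N+n)^2\,\tau(\sigma,\pi_i).$$
Take $M=T(\sigma)$ for an order $\sigma$ attaining $\kappa$.

*Lower bound.* Let $M$ be any binary tree on $X$, and fix $w\in W$ and $z\in Z$. Walk from $w$ to $z$ in $M$ and list the elements of $S$ in the order in which they branch off this path, breaking ties arbitrarily. Call this order $\sigma$.

Suppose that $x$ precedes $y$ in $\pi_i$ but follows it in $\sigma$. Then $T(\pi_i)$ displays $wx|yz$. The tree $M$ does not, because its $w$–$x$ and $y$–$z$ paths both contain the vertex where $y$ branches off.

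Hence the 4-sets $\{w,x,y,z\}$ with $x,y\in S$ contribute at least $\sum_i\tau(\sigma,\pi_i)\ge\kappa$ to $\sum_i d(M,T(\pi_i))$. The $N^2$ choices of $(w,z)$ give disjoint families of 4-sets, so the sum is at least $N^2\kappa$. ∎

Given an integer $t\ge0$, choose $N=3n(t+1)$. Then
$$(N+n)^2\,t\le (N^2+3nN)\,t<N^2(t+1).$$
Since $\kappa$ is an integer, Lemma 2 gives
$$\kappa\le t\iff \Delta<N^2(t+1).\tag{1}$$

## 3. Proof of Theorem 1

Feedback Arc Set is the following NP-hard problem [5]. We are given a digraph on $S=\{1,\dots,n\}$ with $m$ arcs, without loops or repeated arcs, and an integer $0\le f\le m$. We ask whether some order of $S$ has at most $f$ backward arcs. (Equivalently, we ask whether deleting at most $f$ arcs makes the digraph acyclic.) By adding isolated vertices, assume $n\ge6$.

We use McGarvey's pairs of orders [8], which are standard in rank aggregation [2] and also appear in [6]. For each arc $(a,b)$, let $R$ list the other $n-2$ vertices in increasing order, let $\overleftarrow R$ be its reverse, and take the two orders
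$$a\,b\,R\qquad\text{and}\qquad \overleftarrow R\,a\,b .$$
Both put $a$ before $b$, and they disagree on every other pair. So their $\tau$-distances to any order $\sigma$ add up to $\binom n2-1$, plus 2 if $(a,b)$ is backward in $\sigma$.

Let $\pi_1,\dots,\pi_{2m}$ be all these orders, and put
$$t=m\left(\binom n2-1\right)+2f,\qquad N=3n(t+1).$$
Summing over the arcs shows that we have a yes-instance of Feedback Arc Set if and only if $\kappa\le t$. By (1), this holds if and only if $T(\pi_1),\dots,T(\pi_{2m})$ form a yes-instance of WQC with
$$q=2m\binom{2N+n}{4}-N^2(t+1)+1 .$$
Since $N=O(n^5)$, the reduction takes polynomial time.

Finally, the trees are distinct. The tree $T(\pi)$ determines $\pi$ through its quartets $w_1x|yz_1$. As $n\ge 6$, the third and fourth entries increase in $abR$ and decrease in $\overleftarrow Rab$. So each order determines which of the two forms it has, and hence its arc. ∎

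## 4. Further consequences

Corollary 4 recovers, and extends to fixed $k$, a result whose proof is sketched in [6]. Corollaries 3 and 5 are new to my knowledge.

### A fixed number of trees

The reduction in [6] uses an unbounded number of trees. Equivalence (1) uses one tree per order, for any orders, so we can apply the following result.

> For every fixed $k\ge3$, it is NP-hard to decide, given $k$ orders and an integer $t$, whether $\kappa\le t$.

For even $k\ge4$ this is due to Dwork, Kumar, Naor and Sivakumar [4], with a correction in [3]. The case $k=3$ is due to Peters [9] and Madarasi [7]. Larger odd $k$ follow by adding an order and its reverse, which raises $\kappa$ by $\binom n2$.

We may assume $t\le k\binom n2$, so that $N$ is polynomial in $n$. We may also assume that the orders are distinct. To arrange this, take $k$ new elements and append them to each $\pi_i$ in a different fixed order $\rho_i$. This raises $\kappa$ by the constant $\min_\rho\sum_i\tau(\rho,\rho_i)$. Now (1) gives:

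**Corollary 3.** *For every fixed $k\ge3$, WQC is NP-hard for $k$ distinct caterpillars.*

The bound on $k$ is sharp unless P = NP. For one or two binary input trees, $M=T_1$ is optimal by the triangle inequality.

### Rooted trees

A rooted tree displays the *triplet* $ab|c$ if the lowest common ancestor of $a,b$ lies strictly below that of $a,c$. *Weighted Triplet Consensus* is WQC with rooted binary trees and triplets in place of unrooted trees and quartets.

**Corollary 4.** *Weighted Triplet Consensus is NP-hard, even for any fixed number $k\ge3$ of trees.*

*Proof.* Encode $\pi$ by the rooted caterpillar whose leaves, from the bottom up, are $w_1\cdots w_N\,\pi$. Define $\Delta$ using triplets. An adjacent swap changes the triplet on a 3-set only if the swapped elements are its last two. So it changes at most $N+n$ triplets, and $\Delta\le(N+n)\kappa$.

Conversely, in any rooted binary tree $M$, the path from $w\in W$ to the root gives an order $\sigma$ of $S$ as before. If $x$ precedes $y$ in $\pi_i$ but follows it in $\sigma$, then the $i$th input tree displays $wx|y$ and $M$ does not. Summing over $w$ gives $\Delta\ge N\kappa$.

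With $N=3n(t+1)$, we obtain $\kappa\le t$ if and only if $\Delta<N(t+1)$. ∎

### Non-binary output trees

Bansal et al. [1] also allow $M$ to be non-binary. Their distance $d^{(p)}$ charges 1 for a 4-set on which the two trees display different quartets, and $p$ for a 4-set on which exactly one tree displays a quartet. For $p\in[0,1]$, they show that it is a metric exactly when $p\ge\frac12$. They conjecture that its median problem is NP-hard. Lafond and Scornavacca remark that their reduction extends to "high enough" $p$. Our argument covers the whole metric range.

**Corollary 5.** *For fixed $p\in[\frac12,1]$ and $k\ge3$, it is NP-hard to find a tree $M$, binary or not, that minimizes $\sum_{i=1}^k d^{(p)}(M,T_i)$.*

*Proof.* It suffices to check Lemma 2 for $d^{(p)}$. The upper bound is unchanged. In the lower bound, break the ties in two opposite ways, obtaining orders $\sigma$ and $\sigma'$.

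If $x,y$ are not tied, the cost of $\{w,x,y,z\}$ against $T(\pi_i)$ equals the contribution of $\{x,y\}$ to each of $\tau(\sigma,\pi_i)$ and $\tau(\sigma',\pi_i)$. If they are tied, $M$ displays neither $wx|yz$ nor $wy|xz$. The cost is then at least $p\ge\frac12$, while exactly one of $\sigma,\sigma'$ disagrees with $\pi_i$ on $\{x,y\}$. So each pair $(w,z)$ contributes at least
$$\tfrac12\sum_i\bigl(\tau(\sigma,\pi_i)+\tau(\sigma',\pi_i)\bigr)\ge\kappa .\qquad∎$$
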